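\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathrm B}
\newcommand{\Sp}{\mathrm S}
\newcommand{\n}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Capillary minimal hypersurfaces with one end]{Capillary minimal hypersurfaces with one end outside a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an immersed capillary minimal hypersurface outside the unit ball in $\R^{n+1}$, $n\ge2$, with one regular end is part of a hyperplane or of a catenoid, provided that its boundary is embedded and bounds a wetted region. The contact angle and the topology are arbitrary. The proof replaces the reflections in Alexandrov's method by Laguerre reflections, which preserve the capillary condition and change the mean curvature with a favorable sign. For every contact angle we also construct a capillary annulus with an Enneper end and an embedded one with infinite total curvature. The first construction answers a question of Yeon.
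\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The plane and the catenoid can be recognized from their ends. Schoen \cite{S} showed that a complete connected minimal hypersurface with two regular ends is a catenoid, with no assumption on its topology. They can also be recognized from the way they meet a sphere. Inside the unit ball of $\R^3$, a minimal disk meeting the sphere at a constant angle is flat by Nitsche's theorem \cite{N}, and Parise and Zhu \cite{PZ} recently proved that an embedded free boundary minimal annulus is the critical catenoid. Outside the ball, both kinds of information are available.

Let $\B\subset\R^{n+1}$, $n\ge2$, be the open unit ball and $\Sp^n$ its boundary. An \emph{exterior minimal immersion} is a smooth proper minimal immersion $X:\Sigma\to\R^{n+1}\setminus\B$ of a connected $n$-manifold with compact nonempty boundary, such that $X^{-1}(\Sp^n)=\partial\Sigma$. It is \emph{capillary}, with contact angle $\vartheta\in(0,\pi)$, if it has a unit normal field $N$ with $X\cdot N=\cos\vartheta$ on $\partial\Sigma$. It has \emph{one regular end} if, after a rotation, it embeds the complement of a compact set onto the graph of a function $\varphi$ over the exterior of a ball in $\R^n$, where $\nabla\varphi\to0$ at infinity and
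\[
\varphi(y)=a\log|y|+b+O(|y|^{-1})\quad(n=2),\qquad \varphi(y)=b+O(|y|^{2-n})\quad(n\ge3).
\]
In $\R^3$, a complete embedded end of finite total curvature is regular \cite[Proposition~1]{S}.

Two classification results are known for one regular end. In the free boundary case $\vartheta=\pi/2$, the hypersurface is rotational. This was treated by Park and Pyo \cite{PP} for embeddings and proved by Mazet and Mendes \cite{MM} for immersions. For a general angle, Yeon \cite{Y} obtained the same conclusion when $n=2$ and $\Sigma$ is an annulus. His proof starts from the Hopf differential and depends on both assumptions.

In this paper we allow every angle, every dimension and every topology. Our only additional hypothesis is that there is a wetted region, as in the physical problem:
\begin{itemize}
\item[(W)] $X$ embeds $\partial\Sigma$ onto the boundary of a smooth open set $W\subset\Sp^n$, and the angle between $\Sigma$ and $W$ along this boundary is a constant $\vartheta\in(0,\pi)$.
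\end{itemize}
Neither $W$ nor $\partial\Sigma$ has to be connected. The interior of $\Sigma$ may intersect itself, and we do not need $\Sigma$ to be orientable.

\begin{theorem}\label{thm1}
Let $n\ge2$, and let $X:\Sigma\to\R^{n+1}\setminus\B$ be an exterior minimal immersion with one regular end which satisfies \textup{(W)}. Then $X$ is an embedding, and its image is part of a hyperplane or part of a catenoid whose axis passes through the origin.
\end{theorem}

An embedded exterior capillary hypersurface separates the simply connected space $\R^{n+1}\setminus\B$, so it satisfies (W). A capillary immersion with connected embedded boundary satisfies (W) as well. In $\R^3$ this gives the following.

\begin{corollary}\label{cor}
Let $\Sigma$ be an exterior capillary minimal surface in $\R^3$ with finite total curvature and one complete embedded end. If $\Sigma$ is embedded, or if its boundary is a Jordan curve, then $\Sigma$ is part of a plane or part of a catenoid. In particular, it has genus zero and connected boundary.
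\end{corollary}

One would like to drop (W) for all capillary immersions. We have not been able to do so; see Remark~\ref{rmk:open}. The hypothesis is not needed in the two cases covered by \cite{MM} and \cite{Y}.

The proofs in \cite{PP,MM} adapt Schoen's version of Alexandrov reflection. Only reflections in hyperplanes through the origin preserve the sphere, and the argument of \cite{MM} can start because a free boundary hypersurface lies on one side of such a hyperplane. For other angles this fails, even for pieces of the catenoid. We use instead a family of reflections from Laguerre geometry (see \cite{C}), which send points to spheres. Their mirrors need not pass through the origin, but they preserve the condition of meeting $\Sp^n$ at the angle $\vartheta$. They do not preserve minimality, but the error has the sign that the maximum principle requires. McCuan \cite{Mc} used a sign of this kind for inversions in spheres. We carry out the comparison with a two-point function, in the manner of Brendle \cite{B}.

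The assumption of one end cannot be removed, since Kozyrev \cite{K1} constructed embedded free boundary examples of every topological type with at least two ends. Our second result shows that the assumptions on the end are also necessary, even for annuli. As in \cite{Y}, an end is called asymptotic to Enneper's end if it differs by a bounded map from a conformal parametrization of the end of an Enneper surface.

\begin{theorem}\label{thm2}
For every $\vartheta\in(0,\pi)$ there are exterior capillary minimal annuli in $\R^3$ with contact angle $\vartheta$, embedded boundary and one complete end, of each of the following kinds:
\begin{itemize}
\item[(a)] immersed, of finite total curvature, with the end asymptotic to Enneper's end;
\item[(b)] properly embedded, of infinite total curvature.
\end{itemize}
\end{theorem}

For $\vartheta=\pi/2$, part (a) settles the existence problem posed in \cite[Remark~4.2]{Y}. The examples are a large Enneper surface and a large helicoid, with a hole opened around the ball. Kozyrev \cite{K2} opened a free boundary hole in the Costa surface in a similar way. We work with Weierstrass data and the implicit function theorem.

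Section~\ref{sec2} contains the boundary lemmas and the formulas for Laguerre reflections. Theorem~\ref{thm1} is proved in Section~\ref{sec3}, and Theorem~\ref{thm2} in Section~\ref{sec4}.

\section{Preliminaries}\label{sec2}

In this section and the next, $X$ is as in Theorem~\ref{thm1}. We put
\[
M=X(\Sigma),\qquad c=\cos\vartheta,\qquad s=\sin\vartheta,\qquad E=e_{n+1},\qquad \ell=\lim_{|y|\to\infty}\varphi(y)\in[-\infty,\infty].
\]
Until the end of the proof of Theorem~\ref{thm1}, we assume that $M$ is not contained in a hyperplane. By analyticity, no open piece of $\Sigma$ is then totally geodesic.

The union of $X$ and $W$ is a proper cycle modulo $2$ in $\R^{n+1}$. Hence the parity of the number of its crossings by a generic path from a point to the origin does not depend on the path. This divides $\{|x|>1\}\setminus M$ into two disjoint open sets, $\Omega^+$ where the parity is odd and $\Omega^-$ where it is even.

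Call $p\in\Sigma$ \emph{simple} if $X^{-1}(X(p))=\{p\}$. The simple points form an open set, which contains $\partial\Sigma$ and the complement of a compact set. At a simple point, $M$ has $\Omega^+$ on one side and $\Omega^-$ on the other. We let $N$ be the unit normal pointing into $\Omega^-$, and write $A=dN$.

Along the boundary, $\Omega^+$ is the side adjacent to $W$. If $\nu$ and $\bar\nu$ are the outward unit conormals of $\Sigma$ and $W$, then $\nu=-sX+c\bar\nu$ and $N=cX+s\bar\nu$. Thus
\begin{equation}\label{eq:bdry}
X\cdot N=c,\qquad s\nu=cN-X\qquad\text{on }\partial\Sigma.
\end{equation}
Differentiating the first identity along $\partial\Sigma$ shows that $\nu$ is an eigenvector of $A$.

Replacing $W$ by $\Sp^n\setminus\overline W$ exchanges $\Omega^+$ and $\Omega^-$ and changes the signs of $c$ and $N$. So we may assume that $N\to E$ at infinity. Then an upper horizontal half-space which misses $M$ lies in $\Omega^-\cup\overline\B$, and a lower one lies in $\Omega^+\cup\overline\B$. Combining the replacement of $W$ with the reflection $x_{n+1}\mapsto-x_{n+1}$ keeps this normalization and turns $(\ell,c)$ into $(-\ell,-c)$. So we may also assume that $\ell\le c$.

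\begin{lemma}\label{lem:wedge}
Let $q\in\partial\Sigma$, and let $D$ be an open ball or half-space with $x=X(q)\in\partial D$.
\begin{itemize}
\item[(i)] If $D\setminus\overline\B\subset\Omega^+$ and $\n$ is the outward unit normal of $D$ at $x$, then $\n\cdot x\ge c$.
\item[(ii)] If $D\setminus\overline\B\subset\Omega^-$ and $\n$ is the inward unit normal of $D$ at $x$, then $\n\cdot x\le c$.
\end{itemize}
In both cases, equality implies $\n=N(q)$.
\end{lemma}

\begin{proof}
By symmetry it is enough to prove (i), and we may assume $\n\ne x$. The open cone $\{v: v\cdot x>0,\ v\cdot\n<0\}$ is nonempty. Its vectors point into $\Omega^+$, so they satisfy $v\cdot N\le0$. By duality of convex cones, $N=a\n-bx$ with $a,b\ge0$, and $a>0$ because $N\ne-x$. Hence
\[
\n\cdot x=\frac{(N+bx)\cdot x}{|N+bx|}=\frac{c+b}{\sqrt{s^2+(c+b)^2}}\ge c,
\]
with equality only if $b=0$.
\end{proof}

\begin{lemma}\label{lem:start}
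We have $\sup_M x_{n+1}<c$.
\end{lemma}

\begin{proof}
Suppose that $x_{n+1}\ge c$ somewhere. Since $\ell\le c$, the nonconstant harmonic function $x_{n+1}$ attains a maximum $t\ge c$, necessarily at some $q\in\partial\Sigma$. Lemma~\ref{lem:wedge}(ii), applied to $\{x_{n+1}>t\}$, gives $t=c$ and $N(q)=E$. Then the gradient of $x_{n+1}$ vanishes at $q$, contrary to Hopf's lemma. So $x_{n+1}<c$ on $M$. If $\ell=c$, the symmetry above would also give $x_{n+1}>c$ on $M$. Therefore $\ell<c$, and the lemma follows.
\end{proof}

The next lemma is a variant of Serrin's corner lemma \cite{Se}. For small $\eps>0$, let $K_\eps\subset\R^n$ be the convex cone $\{y_1>0,\ y_1y_2>\eps|y|^2\}$. Apart from the origin, its closure lies in the quarter-space $\{y_1>0,\ y_2>0\}$.

\begin{lemma}\label{lem:corner}
Let $\eps=1/(16n)$ and $L=a_{ij}\partial_i\partial_j+b_i\partial_i$, with continuous coefficients and $a_{ij}(0)=\delta_{ij}$. Let $v=O(|y|^3)$ be a $C^2$ function such that $v\ge0$ and $Lv\le0$ in $K_{\eps/2}$ near the origin. Then $v\equiv0$ in $K_{\eps/2}$ near the origin.
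\end{lemma}

\begin{proof}
Otherwise $v>0$ there, by the strong maximum principle. Put $\psi=y_1y_2-\eps|y|^2$. In $K_\eps$ we have $\Delta\psi=-1/8$ and $|\nabla\psi|^2\ge(2-8\eps)y_1y_2\ge\psi$. Hence
\[
L\psi^{5/4}=\tfrac54\psi^{-3/4}\bigl(\psi L\psi+\tfrac14a_{ij}\psi_i\psi_j\bigr)>0
\]
in $K_\eps\cap\{|y|<r\}$ for small $r$. For small $\eta>0$ we have $v\ge\eta\psi^{5/4}$ on the boundary of this set, and hence inside it. Along a ray in $K_\eps$, this contradicts $v=O(|y|^3)$.
\end{proof}

We now introduce the reflections. For $e\in\Sp^n$ and $0<\beta<1$, put
\[
k=1-\beta^2,\qquad \delta(x)=x\cdot e-\beta c,\qquad \lambda(x)=\frac{2\beta\delta(x)}{k},\qquad m(x)=x-\frac{\lambda(x)}{\beta}e,
\]
and define the symmetric function
\begin{equation}\label{eq:Z}
Z(x,y)=k|x-y|^2+4\delta(x)\delta(y)=k\bigl(|y-m(x)|^2-\lambda(x)^2\bigr).
\end{equation}
If $\delta(x)\ne0$, the set $D(x)=\{y:Z(x,y)<0\}$ is the open ball of center $m(x)$ and radius $|\lambda(x)|$. It lies on the side of the hyperplane $\{\delta=0\}$ opposite to $x$. As $\beta\to0$, it shrinks to the mirror image of $x$ in $e^\perp$. Expanding the square gives
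\begin{equation}\label{eq:m}
|m(x)|^2=|x|^2-2c\lambda(x)+\lambda(x)^2.
\end{equation}
If $|x|\ge1$, it follows that $|m|^2>(1-|\lambda|)^2$. Thus the connected set $D(x)\setminus\overline\B$ is nonempty. For $p,q\in\Sigma$ we write $\delta(p)$, $D(p)$, $Z(p,q)$, and so on, for the values at $X(p)$ and $X(q)$.

Let $N$ be a local unit normal of $X$. Define
\begin{equation}\label{eq:star}
\sigma=N-\frac e\beta,\qquad \mu=\frac{\beta^2|\sigma|^2}{k}>0,\qquad N^*=\frac e\beta+\frac\sigma\mu,\qquad X^*=m+\lambda N^*=X+\frac\lambda\mu\sigma,
\end{equation}
and let $R=R_p$ be the linear reflection of $\R^{n+1}$ in $\sigma(p)^\perp$.

\begin{lemma}\label{lem:laguerre}
We have $N^*=RN$ and
\begin{equation}\label{eq:dstar}
dX^*=R\Bigl(I+\frac\lambda\mu A\Bigr),\qquad dN^*=\frac1\mu RA.
\end{equation}
Where the principal curvatures satisfy $\mu+\lambda\kappa_i>0$ for all $i$, the map $X^*$ is an immersion with unit normal $N^*$ and mean curvature
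\begin{equation}\label{eq:H}
H^*=\operatorname{div}N^*=-\frac\lambda\mu\sum_i\frac{\kappa_i^2}{\mu+\lambda\kappa_i}.
\end{equation}
At a point where $X\cdot N=c$, we also have $X^*=RX$.
\end{lemma}

\begin{proof}
The identity $\mu^{-1}-1=-2N\cdot\sigma/|\sigma|^2$ gives $N^*=RN$. The vector $N^*$ is the image of $N$ under the inversion with center $e/\beta$ and squared radius $k/\beta^2$. The differential of this inversion is $\mu^{-1}R$, which gives the formula for $dN^*$. For a tangent vector $\xi$ we have $\xi\cdot\sigma=-\xi\cdot e/\beta$, so
\begin{equation}\label{eq:R}
R\xi=\xi+\frac{d\lambda(\xi)}{\mu}\sigma=dm(\xi)+d\lambda(\xi)N^*.
\end{equation}
This gives the formula for $dX^*$. The principal curvatures of $X^*$ are therefore $\kappa_i/(\mu+\lambda\kappa_i)$, and subtracting $\sum\kappa_i/\mu=0$ from their sum yields \eqref{eq:H}. Finally, if $X\cdot N=c$, then $X\cdot\sigma=-\delta/\beta$, so $RX=X+\lambda\sigma/\mu$.
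\end{proof}

\begin{remark}
Laguerre geometry regards an oriented sphere as a point $(m,\lambda)$ of Minkowski space. The point $(m(x),\lambda(x))$ is the Lorentz reflection of $(x,0)$ in the hyperplane $\{m\cdot e+\beta(\lambda-c)=0\}$. This reflection fixes $(0,c)$, so it preserves the quadric $|m|^2-(\lambda-c)^2=s^2$. The null lines of that quadric are the oriented contact elements which meet $\Sp^n$ at the angle $\vartheta$. This is the reason for the constant $\beta c$ in the definition of $\delta$.
\end{remark}

\section{Proof of Theorem~\ref{thm1}}\label{sec3}

We use a continuity argument on the connected set of parameters
\[
\mathcal P=\{(e,\beta)\in\Sp^n\times(0,1):\ \beta<e\cdot E\}.
\]
Let $\mathcal G\subset\mathcal P$ be the set of parameters such that
\begin{itemize}
\item[(G1)] $Z(p,q)>0$ for all distinct $p,q\in\Sigma$;
\item[(G2)] $N\cdot e>\beta$ at every zero of $\delta$ on $\Sigma$.
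\end{itemize}
By (G1) the zeros of $\delta$ are simple points, so $N$ is defined in (G2).

\begin{lemma}\label{lem:open}
The set $\mathcal G$ is nonempty and open in $\mathcal P$.
\end{lemma}

\begin{proof}
If $e=E$ and $\beta$ is close to $1$, then $\delta<0$ on $\Sigma$ by Lemma~\ref{lem:start}. Such a parameter lies in $\mathcal G$.

Now fix $(e,\beta)\in\mathcal G$. From $4\delta(x)\delta(y)\ge-(\delta(x)-\delta(y))^2$ we get
\begin{equation}\label{eq:chord}
Z(x,y)\ge k|x-y|^2-\bigl((x-y)\cdot e\bigr)^2.
\end{equation}
A horizontal unit vector $\omega$ satisfies $(\omega\cdot e)^2\le1-(e\cdot E)^2<k$. Moreover, as $p$ tends to infinity, the chord from $X(p)$ to $X(q)$ becomes horizontal, uniformly in $q\ne p$. This follows from $\varphi=o(|y|)$ when $|X(q)|\le|X(p)|/2$. In the other case it follows by integrating $\nabla\varphi$ along a path far out on the end. Also $N\cdot e\to E\cdot e>\beta$. So there is a compact set $\Sigma_0\subset\Sigma$ such that, for all nearby parameters, (G1) and (G2) hold whenever one of the points concerned lies outside $\Sigma_0$.

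On $\Sigma_0$, condition (G2) persists by compactness. Suppose that (G1) fails for a sequence of parameters tending to $(e,\beta)$, at points $p_i\ne q_i$ of $\Sigma_0$. By (G1) for $(e,\beta)$, both points converge, along a subsequence, to the same point $p$, and $\delta(p)=0$. The directions of the chords subconverge to a unit vector $\xi$ tangent at $p$. Then \eqref{eq:chord} and (G2) give $k\le(\xi\cdot e)^2\le1-(N\cdot e)^2<k$, a contradiction.
\end{proof}

The next two lemmas determine on which side of $M$ the balls $D(p)$ lie.

\begin{lemma}\label{lem:side}
Let $p_0$ be a simple point with $\delta(p_0)=0$ and $N(p_0)\cdot e\ne\beta$. Let $p_i\to p_0$ be interior points with $\delta(p_i)\ne0$, converging nontangentially if $p_0\in\partial\Sigma$. Then for large $i$ the ball $D(p_i)$ meets $\Omega^\pm$, where $\pm$ is the sign of $\delta(p_i)\bigl(N(p_0)\cdot e-\beta\bigr)$.
\end{lemma}

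\begin{proof}
Consider the segment from $X(p_i)$ to the point
\[
y_i=X(p_i)+\lambda(p_i)\sigma(p_i)=m(p_i)+\lambda(p_i)N(p_i)\in\partial D(p_i).
\]
Its length is $O(|X(p_i)-X(p_0)|)$. It is uniformly transverse to $M$, because $\sigma\cdot N=1-N\cdot e/\beta\ne0$ at $p_0$. For large $i$ it also stays outside $\overline\B$. This is clear if $p_0$ is interior. If $p_0\in\partial\Sigma$, it holds because $\sigma\cdot X=-\delta/\beta=0$ at $p_0$, while $|X(p_i)|-1$ is comparable to $|X(p_i)-X(p_0)|$. So the segment meets $M$ only at its initial point, and the sign of $\lambda\,\sigma\cdot N$ shows that $y_i\in\Omega^\pm$. Since $\Omega^\pm$ is open, it meets $D(p_i)$.
\end{proof}

\begin{lemma}\label{lem:color}
For every parameter in the closure of $\mathcal G$ in $\mathcal P$, we have $Z\ge0$ on $\Sigma\times\Sigma$ and
\begin{equation}\label{eq:color}
D(p)\setminus\overline\B\subset\Omega^\pm\qquad\text{whenever }\pm\delta(p)>0.
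\end{equation}
\end{lemma}

\begin{proof}
A point of $D(p)$ remains in this ball when the parameter changes slightly. So both statements pass to limits, and we may assume that the parameter is in $\mathcal G$. Since $Z\ge0$, the ball $D(p)$ misses $M$. Hence the nonempty connected set $D(p)\setminus\overline\B$ lies in one of $\Omega^+$ and $\Omega^-$, and the choice is constant on each component of $\{\delta\ne0\}\subset\Sigma$.

If $\delta$ changes sign on $\Sigma$, each such component has an interior zero of $\delta$ in its closure, because the interior of $\Sigma$ is connected. Then \eqref{eq:color} follows from (G2) and Lemma~\ref{lem:side}. If $\delta$ does not change sign, the shape of the end forces $e=E$. All the balls then lie in a horizontal half-space which misses $M$, and \eqref{eq:color} follows from the normalization $N\to E$.
\end{proof}

\begin{lemma}\label{lem:closed}
The set $\mathcal G$ is closed in $\mathcal P$.
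\end{lemma}

\begin{proof}
Let $(e_i,\beta_i)\in\mathcal G$ converge to $(e,\beta)\in\mathcal P$. Unless an index is shown, all quantities refer to the limit, for which Lemma~\ref{lem:color} holds. We write $e^\top$ for the tangential part of $e$.

\smallskip
\emph{Step 1. Every zero of $\delta$ is simple and satisfies $N\cdot e\ge\beta$.}
Suppose that two distinct zeros of $\delta$ have the same image. Both are interior points. If $\gamma$ is a unit speed curve through one of them in the direction of $e^\top$, then
\[
0\le Z(\gamma(t),\gamma(-t))=4t^2\bigl(k-|e^\top|^2\bigr)+o(t^2).
\]
Hence $|e^\top|<1$, and the two sheets are graphs of functions $u_1,u_2$ over a small ball in $\{\delta=0\}$. For large $i$ they are also graphs of functions $u_1^i,u_2^i$ over nearby balls in $\{\delta_i=0\}$.

A zero of $u_1^i+u_2^i$ would give two distinct points of $\Sigma$ with $Z_i=-4\beta_i^2(u_1^i)^2\le0$, which (G1) forbids. So $u_1^i+u_2^i$ has a fixed sign. In the limit, $u_1+u_2$ does not change sign and vanishes at the center. Since $u_1$ and $-u_2$ solve the minimal surface equation, the strong maximum principle gives $u_1=-u_2$. Now $Z\ge0$ gives $u_1\equiv0$, which is excluded. Thus the zeros of $\delta$ are simple.

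The zero set of $\delta$ has empty interior, so every zero is the limit of a sequence as in Lemma~\ref{lem:side}. By that lemma, $N\cdot e<\beta$ would contradict \eqref{eq:color}.

\smallskip
If $(e,\beta)\notin\mathcal G$, Step 1 leaves two possibilities:
\begin{itemize}
\item[(I)] there are points $p,q$ with $\delta(p)>0>\delta(q)$ and $Z(p,q)=0$;
\item[(II)] there is a point $p=q$ with $\delta(p)=0$ and $N(p)\cdot e=\beta$.
\end{itemize}
We show that in both cases $X^*$ near $p$ has second order contact with $X$ near $q$.

\smallskip
\emph{Step 2. Case \textup{(I)}.}
Write $\lambda=\lambda(p)>0$ and $\lambda'=\lambda(q)<0$, and define unit vectors $\n_p,\n_q$ by
\begin{equation}\label{eq:nn}
X(q)=m(p)+\lambda\n_q,\qquad X(p)=m(q)+\lambda'\n_p.
\end{equation}
Thus $\n_q$ is the outward normal of $D(p)$ at $X(q)$, and $\n_p$ is the inward normal of $D(q)$ at $X(p)$. By \eqref{eq:m},
\[
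\n_q\cdot X(q)=c+\frac{|X(q)|^2-|X(p)|^2}{2\lambda},\qquad
\n_p\cdot X(p)=c+\frac{|X(p)|^2-|X(q)|^2}{2\lambda'}.
\]
If $q\in\partial\Sigma$, then \eqref{eq:color} and Lemma~\ref{lem:wedge}(i) show that the first quantity is at least $c$. This forces $|X(p)|=1$ and equality. If $p\in\partial\Sigma$, Lemma~\ref{lem:wedge}(ii) forces $|X(q)|=1$ and equality in the same way. So either both points are on the boundary and
\begin{equation}\label{eq:normals}
\n_p=N(p),\qquad \n_q=N(q),
\end{equation}
or both are interior. In the latter case $\n_p$ and $\n_q$ are normal to $\Sigma$, because $(p,q)$ minimizes $Z$. We then choose local normals near $p$ and $q$ so that \eqref{eq:normals} holds.

Now \eqref{eq:nn} reads
\[
X(q)-X(p)=\lambda\bigl(N(q)-e/\beta\bigr)=-\lambda'\sigma(p).
\]
Taking the inner product of the outer terms with $2\beta e/k$ gives $\lambda=-\mu\lambda'$, where $\mu=\mu(p)$. Comparing with \eqref{eq:star}, we find $X(q)=X^*(p)$ and $N(q)=N^*(p)$. In particular, $R$ maps $T_p\Sigma$ isometrically onto $T_q\Sigma$. In the boundary case, $R\nu(p)=\nu(q)$ by \eqref{eq:bdry} and Lemma~\ref{lem:laguerre}.

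The ambient gradients of $Z/2k$ in its two variables are $-(\lambda/\mu)N(p)$ and $\lambda N(q)$. So $(p,q)$ is a critical point on $\Sigma\times\Sigma$, also in the boundary case. By \eqref{eq:Z} and \eqref{eq:R}, the Hessian of $Z/2k$ at this point is
\[
(\xi,\eta)\longmapsto|\eta-R\xi|^2+\frac\lambda\mu A_p\xi\cdot\xi-\lambda A_q\eta\cdot\eta.
\]
It is nonnegative on $(\xi,tR\xi)$ for all $\xi\in T_p\Sigma$ and $t>0$. In the boundary case this holds because, after changing the sign of $\xi$ if necessary, neither component points outward. Thus for unit vectors $\xi$,
\[
(t-1)^2+\frac\lambda\mu A_p\xi\cdot\xi-\lambda t^2A_qR\xi\cdot R\xi\ge0.
\]
At $t=1$ the left side has average zero in $\xi$, by minimality. So it vanishes at $t=1$ for every $\xi$, and so does its derivative in $t$. Therefore $A_q=0$ and $A_p=0$. By \eqref{eq:dstar}, $dX^*=R$ at $p$, and the second fundamental forms of $X^*$ at $p$ and of $X$ at $q$ both vanish.

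\smallskip
\emph{Step 3. Case \textup{(II)}.}
At $p$ we have $\lambda=0$, $\mu=1$ and $\sigma=-e^\top/\beta\ne0$. Hence $X^*(p)=X(p)$, $N^*(p)=N(p)$, and $dX^*=R$ is the reflection of $T_p\Sigma$ which reverses $e^\top$. If $p\in\partial\Sigma$, then \eqref{eq:bdry} gives $s\,\nu\cdot e=c\beta-X\cdot e=0$, so $R\nu=\nu$.

Near $p$, the set $\{\delta=0\}$ is a smooth hypersurface of $\Sigma$. If $p\in\partial\Sigma$, it is transverse to the boundary. By Step 1, the restriction of $N\cdot e$ to this hypersurface has a minimum at $p$. Thus $A\xi\cdot e^\top=0$ for every $\xi\perp e^\top$, provided that $\xi$ is tangent to $\partial\Sigma$ in the boundary case. The remaining direction $\xi=\nu$ satisfies the same identity, since $\nu$ is an eigenvector of $A$. So $e^\top$ is an eigenvector of $A$, and $RAR^{-1}=A$. By \eqref{eq:dstar}, $X^*$ and $X$ have the same second fundamental form at $p$.

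\smallskip
\emph{Step 4. The contradiction.}
Extend $X$ smoothly across the boundary if necessary. In both cases, write $X^*$ near $p$ and $X$ near $q$ as graphs of functions $u^*$ and $u$ over $T_q\Sigma$, with heights measured along $N(q)$. By Steps 2 and 3,
\[
v=u-u^*=O(|y|^3).
\]
Choose orthonormal coordinates on $T_q\Sigma$ in which $y_1$ is measured along $-e^\top$ in case (II), and $y_2$ along $-\nu(q)$ in the boundary case. Let $y\in K_{\eps/2}$ be small, and let $p',q'$ be the points for which $X^*(p')$ and $X(q')$ lie over $y$. The properties of $dX^*=R$ found above show that $p'$ and $q'$ are interior points of $\Sigma$, and that $\lambda(p')\ge\eta|y|$ for a constant $\eta>0$.

Since $X(q')=m(p')+\lambda(p')N^*(p')+v(y)N(q)$, we have
\[
0\le k^{-1}Z(p',q')=v(y)\bigl(v(y)+2\lambda(p')N^*(p')\cdot N(q)\bigr).
\]
The second factor is positive for small $y$, so $v(y)\ge0$. By \eqref{eq:H}, $H^*(p')\le0$. Thus $u^*$ is a subsolution of the minimal surface equation in the cone, while $u$ is a solution. Subtracting, we obtain $Lv\le0$ for an operator $L$ as in Lemma~\ref{lem:corner}. That lemma gives $v\equiv0$ in the cone near the origin. So $H^*=0$ on an open set where $\lambda>0$, and \eqref{eq:H} shows that $A=0$ there. This is excluded. Therefore $(e,\beta)\in\mathcal G$.
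\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Suppose first that $M$ is not contained in a hyperplane. By Lemmas~\ref{lem:open} and~\ref{lem:closed}, $\mathcal G=\mathcal P$. So \eqref{eq:color} holds for all parameters in $\mathcal P$.

Let $e$ be a horizontal unit vector, and let $p$ be an interior point with $X(p)\cdot e>0$. Let $x'$ be the mirror image of $X(p)$ in $e^\perp$, so that $|x'|>1$. As the parameter tends to $(e,0)$ within $\mathcal P$, we have $\delta(p)>0$ and the ball $D(p)$ shrinks to $x'$. Hence $x'\in\overline{\Omega^+}$. As the parameter tends to $(-e,0)$, we have $\delta(p)<0$ and the ball again shrinks to $x'$. Hence $x'\in\overline{\Omega^-}$. It follows that $x'\in M$.

Thus $M$ is invariant under reflection in every hyperplane containing $\R E$. The end is then a nonflat rotational minimal graph, so it lies on a catenoid with axis $\R E$. By analyticity, all of $M$ lies on this catenoid.

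In every case, then, $M$ lies in a hyperplane or a catenoid $\mathcal C$. The restriction of $X$ to the interior of $\Sigma$ is a proper local diffeomorphism into $\mathcal C\setminus\overline\B$, and so it covers one component of this set. The covering has one sheet, since points far out on the end are simple. Together with (W), this shows that $X$ is an embedding.
\end{proof}

\begin{remark}\label{rmk:open}
Hypothesis (W) enters through the sets $\Omega^\pm$. They guarantee that a ball touching $\partial\Sigma$ does so from the side on which Lemma~\ref{lem:wedge} gives the required inequality. For a general capillary immersion with $\vartheta\ne\pi/2$, a ball might first touch the boundary from the other side, and Step 2 does not exclude this. We leave open whether Theorem~\ref{thm1} holds for all capillary immersions with one regular end.
\end{remark}

\section{Proof of Theorem~\ref{thm2}}\label{sec4}

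We perturb the planar solution $X_0(z)=(sz,c)\in\mathbb C\times\R$, defined for $|z|\ge1$, where again $c=\cos\vartheta$ and $s=\sin\vartheta$.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Fix $0<\gamma<1$. Let $\mathcal H$ be the real Banach space of even holomorphic functions on $\{|z|>1\}\cup\{\infty\}$ which are real at $\infty$ and of class $C^{2,\gamma}$ up to the unit circle. For small $\eps\in\R$ and $f,u\in\mathcal H$, put $h=(s+f)z$. Since $h-sz$ has a small Lipschitz constant, $h$ is univalent and $h'$ has no zeros.

For part (a), put $U=\eps z^2+u$. The function $(U')^2/(4h')$ is even, so it has an odd primitive $G$. Define
\begin{equation}\label{eq:famA}
X=\bigl(h-\overline G,\ c+\re U\bigr).
\end{equation}
For part (b), put $w=\eps z+\alpha/z-iu'/s$ and define
\begin{equation}\label{eq:famB}
X=\Bigl(\re h,\ \ \re\int-i\cos w\,dh,\ \ c+u(\infty)+\re\int i\sin w\,dh\Bigr),
\end{equation}
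where both primitives have zero constant term in their Laurent series. The first exists because $h'\cos w$ is even. For the second we determine $\alpha\in\mathbb C$ from the equation $\int_{|z|=1}\sin w\,dh=0$. When all the parameters vanish, the derivative of this integral in $\alpha$ is $2\pi is$, and its derivatives in $\eps,f,u$ are zero. So $\alpha$ is a smooth function of $(\eps,f,u)$ which vanishes to second order at the origin.

Both maps are conformal minimal immersions. Their metrics are $(|h'|+|G'|)^2|dz|^2$ and $\cosh^2(\im w)|h'|^2|dz|^2$, so their ends are complete. In both cases $X(-z)$ is the rotation of $X(z)$ by $\pi$ about the vertical axis. On each compact annulus, $X\in C^{2,\gamma}$ depends smoothly on $(\eps,f,u)$, and for $\eps=0$,
\[
X=X_0+(zf,\re u)+O\bigl(\|f\|^2+\|u\|^2\bigr).
\]

Let $N$ be the unit normal which is close to $e_3$ near the unit circle. The map
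\[
\mathcal B(\eps,f,u)=\Bigl(\tfrac12\bigl(|X|^2-1\bigr),\ X\cdot N-c\Bigr)\Big|_{|z|=1}
\]
is smooth, with values in the pairs of even functions in $C^{2,\gamma}\times C^{1,\gamma}$, and $\mathcal B(0,0,0)=0$. Its derivative in $(f,u)$ at the origin is
\[
(f,u)\longmapsto\bigl(s\re f+c\re u,\ \re(u-zu')\bigr).
\]
The second component multiplies the mode $z^{-j}$ of $u$ by $1+j$; it is a uniquely solvable Robin problem for $\re u$. The first component is then a Dirichlet problem for $\re f$. By Schauder theory \cite[Chapter~6]{GT}, the derivative is an isomorphism.

The implicit function theorem gives, for all small $\eps$, functions $f,u=O(\eps)$ with $\mathcal B=0$. Thus $X$ meets the unit sphere at the angle $\vartheta$. It is smooth up to the boundary, by elliptic regularity for this oblique boundary condition. As $\eps\to0$, $X$ converges to $X_0$ in $C^2$ on each annulus $1\le|z|\le\rho$. So for fixed $\rho$ and small $\eps$, the boundary is embedded and $|X|>1$ for $1<|z|\le\rho$. It remains to study large $|z|$. From now on $\eps\ne0$, and $a=s+f(\infty)$.

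\smallskip
\emph{The family \eqref{eq:famA}.}
Use the coordinate $\zeta=h(z)$, and put $b=\eps/a^2$. Since $f$ and $u$ are even, we have $U=b\zeta^2+O(1)$ and $dG/d\zeta=b^2\zeta^2+O(\zeta^{-2})$. Therefore
\[
X=X_E(\zeta)+O(1),\qquad X_E(\zeta)=\Bigl(\zeta-\frac{b^2}{3}\overline\zeta^{\,3},\ b\re\zeta^2\Bigr),
\]
and $X_E$ is an Enneper surface. The bounded harmonic map $X-X_E$ is controlled by its values on $|z|=1$, so the bound is uniform in $\eps$. For $\zeta=re^{i\theta}$,
\[
|X_E|^2=r^2+b^2r^4\Bigl(\frac12-\frac16\cos4\theta\Bigr)+\frac{b^4r^6}{9}\ge r^2.
\]
Hence $X$ is proper, and $|X|>1$ for $|z|\ge\rho$ with $\rho$ independent of $\eps$. The Gauss map is meromorphic at infinity, so the total curvature is finite. This proves (a).

\smallskip
\emph{The family \eqref{eq:famB}.}
Use the coordinates $h=x_1+it$, whose domain is the exterior of a curve close to the circle of radius $s$. Then
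\[
\partial_t(x_2,x_3)=\cosh(\im w)\bigl(\cos\re w,\,-\sin\re w\bigr),\qquad \re w=\frac{\eps x_1}{a}+O(\eps),
\]
uniformly on the whole domain. So along each line $x_1=\text{const}$, the component of $(x_2,x_3)$ in the fixed direction $(\cos(\eps x_1/a),-\sin(\eps x_1/a))$ increases at rate at least $1/2$. This shows that $X$ is proper, and that it is injective on each line with $|x_1|\ge2$.

For $|x_1|\le2$ we have $\partial_tx_2\ge1/2$. Near the hole, $x_2-t$ has a small Lipschitz constant, because $X$ is $C^1$-close to $X_0$. So $x_2$ increases with $t$ along these lines, also across the hole. Points on different lines have different images, and hence $X$ is an embedding.

For $|x_1|>1$ we trivially have $|X|>1$. For $|x_1|\le1$ we have $|x_2|\ge|t|/2-C$, with $C$ independent of $\eps$. Thus $|X|>1$ for $|z|\ge\rho$ with $\rho$ independent of $\eps$. Finally, the Gauss map is a M\"obius transform of $e^{iw}$, which has an essential singularity at infinity. By Picard's theorem the total curvature is infinite. This proves (b).
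\end{proof}

\end{document}
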